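\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{theoremthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}

\title{Enumeration and structure theorems for binary double-error-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ be a power of $4$. The largest binary double-error-correcting codes of length $n-1$ have $h=2^n/n^2$ words and are called Preparata-like. We prove that there are at most $\exp(e^{O(\sqrt n)})$ of them. They are therefore far scarcer than perfect single-error-correcting codes, whose number is doubly exponential in $n$. We then count all double-error-correcting codes of length $n-1$, a case of a problem of Sapozhenko. The binary logarithm of their number was known to be $(1+o(1))h$, and we show that it is $h+n^{O(\sqrt n)}$. We also show that almost every such code extends to a code with $h-n^{O(\sqrt n)}$ words. The main tool is a container algorithm which scans the cube outwards from a random centre.
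\end{abstract}

\section{Introduction}

Once the largest size of an error-correcting code is known, one can ask how many codes attain it, how many codes there are in all, and what a typical code looks like. This paper treats these questions for binary codes correcting two errors, at the lengths where the Preparata codes exist.

\subsection{Background}

Let $n=4^m\geq 16$ and $h=2^n/n^2$. By Johnson's bound \cite{Johnson}, a binary code of length $n-1$ and minimum distance at least $5$ has at most $h$ words. Preparata \cite{Preparata} constructed codes of this size, and any such code is called \emph{Preparata-like}. These codes are uniformly packed and nearly perfect \cite{SZZ,GS}. Further examples were found in \cite{BLW,HKCSS,DF}, and Kantor and Williams \cite{KW} showed that the number of inequivalent ones is not bounded by a polynomial in $n$.

For a single error, Vasil'ev \cite{Vasilev} obtained $2^{2^{(1/2-o(1))n}}$ perfect codes by making many independent local modifications. As far as we know, nothing has ruled out similar behaviour for two errors. We are not aware of any published upper bound of the form $2^{2^{(1-c)n}}$, with $c>0$, on the number of Preparata-like codes.

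The problem of counting all $t$-error-correcting codes is due to Sapozhenko (see \cite{BTW}). Balogh, Treglown and Wagner \cite{BTW} used graph containers to prove an upper bound of $2^{(1+o(1))H}$, where $H$ is the Hamming bound. Dong, Mani and Zhao \cite{DMZ} extended this to larger $t$ and to other alphabets. For $t=2$ and length $n-1$ these results give $2^{(1+o(1))h}$ codes. They leave an uncertainty of $2^n/n^{O(1)}$ in the exponent.

\subsection{Summary of Results}

Precise statements are in Section \ref{main}. The first result shows that the number of optimal codes is not doubly exponential in $n$.

\begin{theoremone}[informal]
There are at most $\exp(e^{O(\sqrt n)})$ Preparata-like codes of length $n-1$. Any two of them differ in at least $2^{n-O(\sqrt n)}$ words.
\end{theoremone}

The second makes the uncertainty in Sapozhenko's problem subexponential at these lengths, and the third describes a typical code.

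\begin{theoremtwo}[informal]
There are $2^{h+n^{O(\sqrt n)}}$ double-error-correcting codes of length $n-1$.
\end{theoremtwo}

\begin{theoremthree}[informal]
Almost every double-error-correcting code of length $n-1$ is contained in one with $h-n^{O(\sqrt n)}$ words.
\end{theoremthree}

We encode a code by a short fingerprint from which a greedy algorithm rebuilds it, or rebuilds a container for it. This strategy goes back to Kleitman and Winston \cite{KWi}. Greedy constructions of codes are classical \cite{CS}, and revealing a structure in a random order is familiar from the work of Radhakrishnan \cite{Rad} and of Linial and Luria \cite{LL}.

The gain here comes from the choice of order. The codewords at distance four from a non-codeword nearly form a Steiner system. We show that, in a random graded lexicographic order, the non-codeword precedes all of them with probability at most $2^{-n+O(\sqrt n)}$ (Theorem \ref{key}). In a uniformly random order this probability would be about $12/n^2$.

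\subsection{Conclusion}

Theorem \ref{optimal} excludes any analogue of Vasil'ev's construction for Preparata-like codes: no such code admits more than $e^{O(\sqrt n)}$ independent modifications. Theorems \ref{enum} and \ref{structure} show that this rigidity extends to codes of all sizes. Our results do not determine the number of Preparata-like codes, and the known constructions remain far below our upper bound.

\section{Preliminaries}

\subsection{Notation and Setup}

Throughout, $n$ is a sufficiently large power of $4$, so $3$ divides $n-1$. We put $h=2^n/n^2$, and logarithms are to base $2$. A \emph{word} is a subset of $[n]$, addition is symmetric difference, and the distance between $u$ and $v$ is $|u+v|$. Let $E$ be the set of words of even size.

Two words of $E$ \emph{conflict} if their distance is $2$ or $4$. From now on a \emph{code} is a subset of $E$ with no conflicts. Deleting the last coordinate is a bijection from these codes to the double-error-correcting codes of length $n-1$. A code with $h$ words is \emph{optimal}. For $r\in\{4,8\}$, at most $n^r$ words lie within distance $r$ of a given word.

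\subsection{Descriptions}

A function $\Lambda$ on a finite set is a \emph{description length} if $\sum_C2^{-\Lambda(C)}\leq 1$. We obtain such functions by identifying $C$ through a sequence of answers. Each answer has a probability which depends only on the earlier answers, and an answer of probability $p$ costs $\log(1/p)$ bits. In particular, choosing one of $r$ known possibilities costs $\log r$ bits.

We use the standard bound $\sum_{j\leq\alpha k}\binom kj\leq 2^{H(\alpha)k}$ for $\alpha\leq 1/2$, where $H$ is the binary entropy. Note that $H(1/10)<1/2$ and $H(1/5)<3/4$.

\subsection{Facts about codes}

For $S\subseteq E$ and a word $y$ of odd size, define the \emph{load}
\[
\ell_S(y)=|\{u\in S:|u+y|=1\}|+\frac{3}{n-1}\,|\{u\in S:|u+y|=3\}|.
\]
Call $y$ \emph{deficient} if $\ell_S(y)<1$. Let $\delta(S)$ be the number of deficient words, and let $e(S)$ be the number of conflicting pairs in $S$. The next lemma is Johnson's argument with an error term for conflicts.

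\begin{lemma}\label{johnson}
Let $S\subseteq E$.
\begin{enumerate}
\item If no two words of $S$ within distance $3$ of $y$ conflict, then $\ell_S(y)\leq 1$.
\item We have $h-2\delta(S)/n^2\leq |S|\leq h+8e(S)/n-6\delta(S)/n^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If one of these words is adjacent to $y$, then it is the only one. Otherwise they have the form $y+T$ for pairwise disjoint triples $T$, so there are at most $(n-1)/3$ of them.

(2) Each word of $S$ contributes $n+\frac3{n-1}\binom n3=n^2/2$ to the total load. Hence
\[
\sum_y(\ell_S(y)-1)=\frac{n^2}{2}(|S|-h).
\]
The sum is at least $-\delta(S)$, which gives the lower bound.

For the upper bound, fix $y$. From each conflicting pair within distance $3$ of $y$, delete a word whose contribution to $\ell_S(y)$ is the smaller. By (1), the deleted contributions add up to at least $\ell_S(y)-1$.

Now fix a conflicting pair $\{u,u+A\}$, and suppose $y=u+T$ is within distance $3$ of both words. Then $T$ is a singleton, or a triple with $|T\cap A|\geq |A|/2$. There are at most $n(n-1)$ such $y$, and at most two are adjacent to both words. So the pair accounts for at most $2+3n\leq 4n$ of the deleted contributions.

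Finally, both the loads and the number $1$ are multiples of $3/(n-1)$, so a deficient word has load at most $1-3/n$. The sum is therefore at most $4n\,e(S)-3\delta(S)/n$.
\end{proof}

In particular, every code has at most $h$ words, and all loads of an optimal code equal $1$.

\section{Local designs}\label{designs}

In this section we describe how a code looks from a word outside it, and we define our random order.

A \emph{block} is a $4$-element subset of $[n]$. For $S\subseteq E$ and $v\in E\setminus S$, the \emph{local design} of $S$ at $v$ is
\[
D_S(v)=\{B: B\text{ is a block and }v+B\in S\}.
\]

\begin{definition}
A family $D$ of blocks is \emph{linear} if any two of its blocks share at most one point. It is \emph{full} if it is linear and there is a set $V\subseteq[n]$ with $|V|\geq n-2$ such that all blocks lie in $V$, and each point of $V$ shares a block with all but at most one of the other points of $V$.
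\end{definition}

\begin{lemma}\label{full}
Let $v\in E\setminus S$. Suppose no two words of $S$ within distance $4$ of $v$ conflict, and no word adjacent to $v$ is deficient. Then $D_S(v)$ is full.
\end{lemma}

\begin{proof}
Two blocks sharing two points would give a conflict, so $D_S(v)$ is linear. For the same reason there is at most one pair $A$ with $v+A\in S$, and all blocks avoid it. Put $A=\emptyset$ if there is no such pair, and let $V=[n]\setminus A$.

Fix $i\in V$ and let $y=v+\{i\}$. No word of $S$ is adjacent to $y$, and $\ell_S(y)=1$ by Lemma \ref{johnson}(1). So exactly $(n-1)/3$ words of $S$ are at distance $3$ from $y$. Each of them is $v+A$ or is $v+B$ for a block $B$ containing $i$. If $A=\emptyset$, the blocks through $i$ therefore cover all other points. Otherwise they cover $n-4$ of the $n-3$ other points of $V$.
\end{proof}

A typical code contains only about half of a full local design. The next definition identifies the subfamilies that are good enough for our purposes.

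\begin{definition}
Let $D$ be full. A \emph{test} of $D$ is a family of the form
\[
D(A,K,Q)=\{B\in D: B\cap A\neq\emptyset,\ B\cap Q\neq\emptyset,\ |B\setminus K|\geq 2\},
\]
where $A\subseteq K\subseteq[n]$ and $Q\subseteq[n]\setminus K$. A subfamily $D'\subseteq D$ is \emph{$\alpha$-dense in $D$} if $|D'\cap W|\geq\alpha|W|$ for every test $W$ with $|W|\geq 200n$.
\end{definition}

There are $4^n$ choices for $(A,K,Q)$.

\begin{definition}
Choose a word $o$ and a linear order $\pi$ of $[n]$, uniformly and independently. For distinct words $u,v$, put $u\prec v$ if $|u+o|<|v+o|$, or if these sizes are equal and the $\pi$-first point of $u+v$ lies in $u+o$.
\end{definition}

This is a linear order. For fixed $v$, the set $N=v+o$ is uniformly distributed, and for every block $B$,
\begin{equation}\label{earlier}
v+B\prec v\iff |B\cap N|\geq 3,\ \text{ or }\ |B\cap N|=2\text{ and the first point of }B\text{ is not in }N.
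\end{equation}
For a family $D$ of blocks, let $p(D)$ be the probability that $v\prec v+B$ for all $B\in D$. By (\ref{earlier}), it does not depend on $v$.

\section{Main Results}\label{main}

Let $P(n)$ be the number of optimal codes and $I(n)$ the number of all codes. Codes are counted as sets, not up to equivalence. The \emph{defect} of a code $C$ is
\[
\df(C)=h-\max\{|C'|: C'\text{ is a code containing }C\}.
\]

\begin{theorem}[Optimal codes]\label{optimal}
We have $\log P(n)\leq 3n\,e^{11\sqrt n}$. Moreover, any two distinct optimal codes $C,C'$ satisfy $|C\triangle C'|\geq 2^{n-2}e^{-11\sqrt n}$.
\end{theorem}

\begin{theorem}[Enumeration]\label{enum}
We have $h\leq\log I(n)\leq h+n^{206\sqrt n}$.
\end{theorem}

\begin{theorem}[Structure]\label{structure}
The proportion of codes $C$ with $\df(C)>n^{207\sqrt n}$ is at most $2^{-n^{206\sqrt n}}$.
\end{theorem}

We have not optimized the constants. These theorems follow from two tools. The first is our estimate for the random order, proved in Section \ref{keysec}.

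\begin{theorem}\label{key}
Let $D$ be a full family of blocks.
\begin{enumerate}
\item We have $p(D)\leq 4e^{11\sqrt n}\,2^{-n}$.
\item If $D'$ is $\frac1{40}$-dense in $D$, then $p(D')\leq n^{205\sqrt n}\,2^{-n}$.
\end{enumerate}
\end{theorem}

The second is a weighted count, which we reduce to Theorem \ref{key} in Section \ref{reduction}.

\begin{theorem}\label{weighted}
Summing over all codes $C$, we have
\[
\sum_C 2^{\df(C)/n^{14}}\leq 2^{h+n^{206\sqrt n}}.
\]
\end{theorem}

\section{Proofs of Main Theorems}

In this section we assume Theorems \ref{key} and \ref{weighted}.

\medskip
\noindent{\bf Proof of Theorem \ref{optimal}.}
Let $C$ be optimal. Let $F(C)$ be the set of words $v\in E\setminus C$ which precede every word of $C$ in conflict with them. By Lemmas \ref{johnson} and \ref{full}, every local design of $C$ is full. So Theorem \ref{key}(1) gives
\begin{equation}\label{fresh}
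\Pr(v\in F(C))\leq 4e^{11\sqrt n}\,2^{-n}\qquad\text{for all }v\in E\setminus C.
\end{equation}
Hence $|F(C)|\leq 2e^{11\sqrt n}$ for some choice of $(o,\pi)$.

The triple $(o,\pi,F(C))$ determines $C$. Indeed, $v\in C$ if and only if $v\notin F(C)$ and no earlier word of $C$ conflicts with $v$. Therefore
\[
P(n)\leq 2^n\,n!\,(2^{n-1}+1)^{2e^{11\sqrt n}}\leq 2^{3ne^{11\sqrt n}}.
\]

Now let $C\neq C'$ be optimal, and let $v$ be the first word of $C\triangle C'$, say $v\in C'\setminus C$. Every word of $C$ before $v$ lies in $C'$, so it does not conflict with $v$. Thus $v\in F(C)$. By (\ref{fresh}), each word of $C\triangle C'$ is first with probability at most $4e^{11\sqrt n}2^{-n}$. These probabilities sum to $1$, which proves the second claim.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{enum}.}
The subsets of a Preparata code give the lower bound. The upper bound follows from Theorem \ref{weighted}, since $\df(C)\geq 0$.
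\qed

\medskip
\noindent{\bf Proof of Theorem \ref{structure}.}
By Theorem \ref{weighted}, the logarithm of the number of codes with $\df(C)>n^{207\sqrt n}$ is at most
\[
h+n^{206\sqrt n}-n^{207\sqrt n-14}\leq h-n^{206\sqrt n}.
\]
Now use $I(n)\geq 2^h$.
\qed

\section{A Reduction}\label{reduction}

In this section we deduce Theorem \ref{weighted} from Theorem \ref{key}. We place each code in a container $S$ and spend about one bit on each word of $S$. We then show that the imperfections of $S$ save more bits than they cost.

\subsection{The container}

Put
\[
t=\lceil\log^4n\rceil,\qquad \theta=t\lceil\log^2n\rceil,\qquad Z=n^{205\sqrt n}.
\]
Let $R$ be a uniformly random subset of $E$, independent of $\prec$. Both $R$ and $\prec$ are known to the decoder.

Fix a code $C$. A word of $E$ is \emph{open} if no earlier word of $C\cap R$ conflicts with it. Every codeword is open. A word $v\in E\setminus C$ is \emph{regular} if $D_C(v)$ is $\frac1{10}$-dense in some full family, and \emph{irregular} otherwise. Regularity depends only on $C$ and $v$.

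\begin{lemma}\label{open}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item The expected number of open regular words is at most $Z$.
\item A word which conflicts with at least $t$ words of $C$ is open with probability at most $2^{-c\log^2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $D_C(v)$ is $\frac1{10}$-dense in the full family $D$. A test $W$ with $|W|\geq 200n$ contains $s\geq |W|/10\geq 20n$ blocks of $D_C(v)$. By Hoeffding's inequality, fewer than $s/4$ of these lie in $D_{C\cap R}(v)$ with probability at most $e^{-s/8}$. So $D_{C\cap R}(v)$ fails to be $\frac1{40}$-dense in $D$ with probability at most $4^ne^{-5n/2}\leq 2^{-n}$. By Theorem \ref{key}(2), $v$ is open with probability at most $(Z+1)2^{-n}$. Sum over the at most $2^{n-1}$ regular words.

(2) Let $v$ be such a word. The family $D_C(v)$ is linear and has at least $t-1$ blocks. Either some point lies in at least $\sqrt t$ of them, or we can greedily choose $(t-1)/(4\sqrt t)$ disjoint ones. In both cases there are at least $\sqrt t/5$ blocks $B$ containing pairwise disjoint triples. Independently for each of these blocks, with probability $1/16$ the triple lies in $v+o$ and $v+B\in R$. By (\ref{earlier}), $v$ is then not open. So $v$ is open with probability at most $(15/16)^{\sqrt t/5}$.
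\end{proof}

\noindent{\bf First stage.} Start with $S=\emptyset$ and scan $E$ in the order $\prec$. Treat each word $v$ as follows.
\begin{itemize}
\item If $v$ is not open, do nothing.
\item If $v$ is open and conflicts with fewer than $\theta$ words of the current $S$, add $v$ to $S$. If also $v\in R$, spend one bit to say whether $v\in C$.
\item Otherwise call $v$ \emph{crowded}. Say whether $v\in C$, giving the answer ``yes'' probability $n^{-20}$. Add $v$ to $S$ if and only if $v\in C$.
\end{itemize}
The decoder always knows the part of $C\cap R$ scanned so far, so it can follow the scan. From now on $S$ denotes the final set. It contains $C$.

We name the following sets.
\begin{itemize}
\item $M$ is the set of crowded codewords, and $G$ is the set of crowded non-codewords.
\item $J$ is the set of words of $S$ which conflict with a word of $M$.
\item $L$ is the set of words of $S$ which conflict with an earlier word of $S$.
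\item $X$ is the set of words of $S$ which conflict with at least $t$ words of $C$.
\item $Y$ is the set of irregular words which conflict with a word of $S$.
\item $Y'$ is the set of $v\in Y$ such that no word of $L$ is within distance $4$ of $v$, and no word adjacent to $v$ is deficient for $S$.
\end{itemize}
Given $C$ and $\prec$, the set $S$ and all these sets depend only on $R\cap C$. In particular they are independent of $R\setminus C$.

The cost of the first stage is at most
\begin{equation}\label{stage1}
|S\cap R|+20|M|\log n+2n^{-20}|G|.
\end{equation}
There are at most $t|J|+n^4|X|$ conflicts between $M$ and $S$, and each word of $M$ is in at least $\theta$ of them. Each word of $S\setminus M$ conflicts with fewer than $\theta$ earlier words of $S$. Hence
\begin{equation}\label{edges}
\theta|M|\leq t|J|+n^4|X|,\qquad e(S)\leq\theta|L|+t|J|+n^4|X|.
\end{equation}

We measure the imperfection of the container by
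\[
\Delta=\Delta(C)=\Ex\big(|L|+|J|+\delta(S)+|Y'|\big).
\]
Since $|Y|\leq |Y'|+n^4|L|+n\delta(S)$, we have $\Ex|Y|\leq n^4\Delta$.

All words of $G\cup X$ are open non-codewords, and the irregular words of $G$ lie in $Y$. An irregular word which conflicts with at least $t$ words of $C$ lies in $Y$ for every outcome, so there are at most $n^4\Delta$ such words. Lemma \ref{open} now gives
\begin{equation}\label{rare}
\Ex|G|\leq Z+n^4\Delta,\qquad \Ex|X|\leq Z+2^{-c\log^2n}n^4\Delta.
\end{equation}

\subsection{Describing the rest of the code}

After the first stage the decoder knows $S$, $M$ and $C\cap R$. It remains to describe $C\setminus R$, which is a subset of $S\setminus R$.

\begin{lemma}\label{savings}
The set $C\setminus R$ can be described at a further cost of at most
\[
|S\setminus R|-\sigma+(n+1)|X|+4,
\]
where the random variable $\sigma$ satisfies
\[
3\,\Ex\sigma\geq\frac{\Ex|J|}{2}+\frac{\Ex|L|/4-n^4\Ex|X|}{50t}+\frac{\Ex|Y'|}{2n^8}.
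\]
\end{lemma}

\begin{proof}
First list $X$, using $(n+1)|X|+1$ bits. We give three methods, the second of which has two variants, and we spend two bits to name the best option. Savings are measured against the cost of one bit for each word of $S\setminus R$. The best saving $\sigma$ is at least the average saving of the three methods.

\medskip
\emph{Method 1.} The decoder knows $J$, and $J\cap C=\emptyset$. Omitting the bits for $J\setminus R$ saves $|J\setminus R|$. Since $J$ is independent of $R\setminus C$, the expected saving is $\Ex|J|/2$.

\medskip
\emph{Method 2.} The \emph{parent} of $v\in L$ is the first word of $S$ in conflict with $v$. This makes $S$ a rooted forest with $|L|$ edges. Keep an edge if both its ends are outside $R$ and the parent is outside $X$.

We first estimate the number of kept edges. Fix $\prec$ and words $w\prec v$, and condition on the event that $v\in L$ has parent $w$. This event depends only on which codewords before $v$ lie in $R$. If $w\notin C$, then $v,w\notin R$ with conditional probability $1/4$. If $w\in C$, then $w\notin R$ because $v$ is open, and $v\notin R$ with conditional probability $1/2$. So the expected number of kept edges is at least $\Ex|L|/4-n^4\Ex|X|$.

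Group the kept edges into stars according to the parent. The stars with centres at even depth are pairwise disjoint, and so are those with centres at odd depth. Use the parity which has at least half of the kept edges.

Consider a star with $k\geq 1$ leaves. Either its centre is in $C$ and no leaf is, or its centre is not in $C$ and fewer than $t$ leaves are. So $C$ has at most $1+\sum_{j<t}\binom kj$ possible traces on its $k+1$ words. For $k<10t$ this is at most $\frac34 2^{k+1}$, and for $k\geq 10t$ it is at most $2^{k/2+1}$. In both cases, naming the trace saves at least $k/(25t)$ bits. This gives the second term.

\medskip
\emph{Method 3.} Let $v\in Y'$. No two words of $S$ within distance $4$ of $v$ conflict, because the later one would lie in $L$. Since $v$ conflicts with a word of $S$, it follows that $v\notin S$. By Lemma \ref{full}, $D_S(v)$ is full. It contains $D_C(v)$, and $v$ is irregular. So there is a test $W_v$ of $D_S(v)$ such that the set $T_v=\{v+B:B\in W_v\}\subseteq S$ satisfies
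\[
|T_v|\geq 200n,\qquad |T_v\cap C|<|T_v|/10.
\]
Choose at least $|Y'|/n^8$ words of $Y'$ at pairwise distance more than $8$. Their sets $T_v$ are disjoint. We make all these choices independently of $R\setminus C$.

Call a chosen word $v$ \emph{successful} if at least half of $T_v\setminus C$ lies outside $R$. This has probability at least $1/2$. If $v$ is successful, then $|T_v\setminus R|\geq 90n$, and less than a fifth of $T_v\setminus R$ lies in $C$. So the trace of $C$ on $T_v\setminus R$ costs at most $\frac34|T_v\setminus R|$ bits, a saving of at least $22n$.

We list the successful words and their tests, at a cost of $3n+1$ bits each and one final bit. Each of them still saves at least one bit. This gives the third term.
\end{proof}

\subsection{Proof of Theorem \ref{weighted}}

Let $\Lambda(C)$ be the total cost of the two stages. By (\ref{stage1}) and Lemma \ref{savings},
\[
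\Lambda(C)\leq |S|-\sigma+20|M|\log n+2n^{-20}|G|+(n+1)|X|+4.
\]
Bound $|S|$ by Lemma \ref{johnson}(2), apply (\ref{edges}), and take expectations. This gives
\begin{align*}
\Ex\Lambda(C)\leq h
&-\Big(\frac1{600t}-\frac{8\theta}{n}\Big)\Ex|L|
-\Big(\frac16-\frac{8t}{n}-\frac{20t\log n}{\theta}\Big)\Ex|J|\\
&-\frac{6}{n^3}\Ex\delta(S)-\frac{1}{6n^8}\Ex|Y'|
+n^5\Ex|X|+2n^{-20}\Ex|G|+4.
\end{align*}
For large $n$, each of the four subtracted terms has coefficient at least $2n^{-9}$. By (\ref{rare}), the last three terms add up to at most $n^6Z+n^{-9}\Delta$. Hence
\begin{equation}\label{length}
\Ex\Lambda(C)\leq h+n^{206\sqrt n}-n^{-9}\Delta(C).
\end{equation}

Next we compare $\Delta(C)$ with $\df(C)$. For some outcome we have $|L|+\delta(S)\leq\Delta(C)$. Then $C^*=S\setminus L$ is a code with $|C\setminus C^*|\leq\Delta(C)$, and $|C^*|\geq h-\Delta(C)$ by Lemma \ref{johnson}(2). Remove from $C^*$ the at most $n^4\Delta(C)$ words which conflict with a word of $C\setminus C^*$, and add $C\setminus C^*$. The result is a code containing $C$. So $\df(C)\leq n^5\Delta(C)$.

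For each fixed $\prec$ and $R$, the function $\Lambda$ is a description length on the set of all codes. By Jensen's inequality,
\[
\sum_C2^{-\Ex\Lambda(C)}\leq\Ex\sum_C2^{-\Lambda(C)}\leq 1.
\]
The theorem follows from (\ref{length}) and $\df(C)\leq n^5\Delta(C)$.
\qed

\section{Counting Sequences to Prove Theorem \ref{key}}\label{keysec}

Let $D$ be full, with point set $V$, and let $D'\subseteq D$. For a sequence $(a_1,\ldots,a_s)$ of points of $V$, let $K_i$ be the union of $\{a_1,\ldots,a_i\}$ and all blocks of $D'$ which contain at least two of $a_1,\ldots,a_i$. Put $K_0=\emptyset$. Call the sequence \emph{legal} if $a_{i+1}\notin K_i$ for all $i<s$, and give it the \emph{weight} $\prod_{i=1}^s|K_i|^{-1}$. The empty sequence has weight $1$.

\begin{lemma}\label{product}
If $w(D')$ is the total weight of all legal sequences, then $p(D')\leq 4\,w(D')\,2^{-n}$.
\end{lemma}

\begin{proof}
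Given $\pi$, call $N\subseteq[n]$ \emph{admissible} if every $B\in D'$ with $|B\cap N|\geq 2$ has $|B\cap N|=2$ and has its first point in $N$. By (\ref{earlier}), $2^np(D')$ is the expected number of admissible sets. Points outside $V$ play no role, so this is at most four times the expected number of admissible subsets of $V$.

Let $N\subseteq V$ be admissible, and list it as $a_1,\ldots,a_s$ from last to first. A block of $D'$ containing two of $a_1,\ldots,a_i$ contains no other point of $N$, so its first point is one of those two. Therefore
\begin{equation}\label{first}
a_i\text{ is the first point of }K_i\text{ for every }i.
\end{equation}
As $a_{i+1}$ precedes $a_i$, the sequence is legal.

Now fix a legal sequence. The point $a_s$ is first in $K_s$ with probability $1/|K_s|$. Given this, the order on $K_{s-1}\subseteq K_s\setminus\{a_s\}$ is still uniform. By induction, the probability of (\ref{first}) equals the weight of the sequence. Summing over legal sequences proves the lemma.
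\end{proof}

We estimate $w(D')$ one step at a time. Fix a legal sequence of length $i$, and put $A=\{a_1,\ldots,a_i\}$, $K=K_i$ and $k=|K|$. A \emph{step} appends a point $b\in V\setminus K$. It multiplies the weight by $1/|K_{i+1}|\leq 1/(k+1)$, and we call this factor the weight of the step.

Call $a\in A$ \emph{old for $b$} if $a$ and $b$ lie in a block $B\in D$ with $B\setminus K=\{b\}$. Call $b$ \emph{slow} if more than $3i/4$ points are old for it. A block of $D$ is \emph{useful for $b$} if it contains $b$, meets $A$, and has another point outside $K$.

\begin{lemma}\label{slow}
The slow steps have total weight at most $2/3$. If $b$ is not slow, then at least $i/4-1$ points of $A$ lie in blocks useful for $b$.
\end{lemma}

\begin{proof}
There are no slow steps when $i=0$, so let $i\geq 1$. Fix $a\in A$. The blocks through $a$ are otherwise disjoint. Each of them which has exactly one point outside $K$ uses two points of $K\setminus\{a\}$. So $a$ is old for at most $k/2$ points $b$. Hence there are at most $(ik/2)/(3i/4)=2k/3$ slow points, which proves the first claim.

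Since $D$ is full, $b$ shares a block with at least $i-1$ points of $A$. Each of these is old for $b$ or lies in a block useful for $b$. This proves the second claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{key}(1).}
Take $D'=D$, and call a step \emph{fast} if it is not slow. A block through $b$ contains at most one point of $A$, since otherwise $b\in K$. So a fast step has at least $i/4-1$ useful blocks. They meet only in $b$, and each adds a further new point to $K$. Counting $b$ itself, a fast step increases $|K|$ by at least $\max\{1,i/4\}$.

The $r$th fast step of a sequence occurs with $i\geq r-1$, so it increases $|K|$ by at least $r/5$. After it we have $|K|\geq r(r+1)/10$. Thus the choices for the $r$th fast step have total weight at most $10n/(r(r+1))$.

Every nonempty sequence begins with a fast step. By Lemma \ref{slow}, the possible runs of slow steps after a given fast step have total weight at most $\sum_{j\geq 0}(2/3)^j=3$. Therefore
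\[
w(D)\leq\sum_{r\geq 0}\frac{(30n)^r}{r!\,(r+1)!}\leq\Bigg(\sum_{r\geq 0}\frac{(30n)^{r/2}}{r!}\Bigg)^2=e^{2\sqrt{30n}}\leq e^{11\sqrt n}.
\]
Lemma \ref{product} completes the proof.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{key}(2).}
Let $D'$ be $\frac1{40}$-dense in $D$, and suppose $i\geq 200\sqrt n$. Call $b\in V\setminus K$ \emph{weak} if it is not slow and fewer than $i/800$ of its useful blocks lie in $D'$. Let $Q$ be the set of weak points. We claim that $|Q|\leq k/6$.

Suppose not, so that $|Q|>i/6$. The test $W=D(A,K,Q)$ consists of the blocks which are useful for some point of $Q$. By Lemma \ref{slow}, at least $|Q|i/5$ pairs in $A\times Q$ lie in a block of $W$. A block contains at most four such pairs. Hence
\[
|W|\geq\frac{|Q|\,i}{20}>\frac{i^2}{120}\geq 200n,
\qquad\text{while}\qquad
|W\cap D'|<\frac{|Q|\,i}{800}\leq\frac{|W|}{40}.
\]
This contradicts density and proves the claim.

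So for $i\geq 200\sqrt n$, the slow and weak steps together have weight at most $5/6$. Every other step with $i\geq 200\sqrt n$ increases $|K|$ by at least $i/800\geq\sqrt n/4$, so a sequence has at most $4\sqrt n$ of them. Call these steps, together with the first $200\sqrt n$ steps, \emph{free}.

A sequence has at most $204\sqrt n$ free steps. The choices for a free step have total weight at most $n$. The possible runs of non-free steps after it have total weight at most $\sum_{j\geq 0}(5/6)^j=6$. Therefore
\[
w(D')\leq\sum_{r\leq 204\sqrt n}(6n)^r\leq\tfrac14\,n^{205\sqrt n},
\]
and Lemma \ref{product} completes the proof.
\qed

\section{Concluding Remarks}

The upper bounds use only that $3$ divides $n-1$, apart from the rounding of $\sqrt n$. We took $n$ to be a power of $4$ so that optimal codes exist.

The known constructions of Preparata-like codes are algebraic, and they give far fewer codes than Theorem \ref{optimal} allows.

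\begin{question}
Is $\log P(n)$ bounded by a polynomial in $n$?
\end{question}

Theorem \ref{structure} places a typical code inside a nearly optimal one. It does not show that this nearly optimal code is close to an optimal code.

\begin{question}
Is almost every code a subset of an optimal code?
\end{question}

\end{document}
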